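\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{times}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\operatorname{\mathbf{E}}}
\renewcommand{\Pr}{\operatorname{\mathbf{Pr}}}
\newcommand{\Inf}{\mathrm{Inf}}
\newcommand{\ip}[1]{\langle #1\rangle}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cG}{\mathcal{G}}

\title{Optimal hardness for bounded degree hypergraph vertex cover\\ via Gaussian stability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Vertex cover in hypergraphs with edges of size $k$ and maximum degree $\Delta$ is the same problem as set cover with frequency $k$ and set size $\Delta$. It has a simple $k$-approximation, and the degree bound makes it possible to do somewhat better. For graphs, Halperin (2002) and Austrin, Khot and Safra (2011) found the leading term of the optimal improvement under the Unique Games Conjecture.

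We determine the optimal improvement for hypergraphs. Assuming the Unique Games Conjecture and $\mathrm{NP}\not\subseteq\mathrm{BPP}$, for every fixed $k\ge2$ the best approximation ratio is
\[
k-\frac{k}{\ln\Delta}\Big(\ln\ln\Delta-\tfrac12\ln\ln\ln\Delta+1-\tfrac12\ln(4\pi)+o(1)\Big).
\]
The lower order terms are new even for graphs. For $k\ge3$ the leading coefficient $k$ corrects the value $k(k-1)$ stated by Halperin. We confirm this coefficient by an unconditional integrality gap.

We also determine the best ratio up to an additive $o(1)$ for all $k\le\ln\Delta/(2\ln\ln\ln\Delta)$. Once $k$ exceeds $\ln\Delta/\ln\ln\Delta$, it equals $(k-1)(1-\Delta^{-1/(k-1)})+o(1)$. In this range our algorithm improves on that of Saket and Sviridenko (2012) by $1-o(1)$. The hardness proofs follow the method of De and Mossel, which combines an extremal distribution on $k$ bits with a stability theorem for $k$ Gaussians.
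\end{abstract}

\section{Introduction}

A vertex cover of a hypergraph is a set of vertices that meets every edge. In the problem $(k,\Delta)$-COVER, every edge is nonempty and has at most $k$ vertices, every vertex lies in at most $\Delta$ edges, and the vertices have nonnegative weights. The goal is to find a vertex cover of least weight. If vertices are read as sets and edges as elements, this is set cover with its two standard parameters, the frequency $k$ and the set size $\Delta$.

A randomized algorithm has ratio $r$ if it always returns a cover, and the expected weight of this cover is at most $r$ times the optimum. Let $\alpha(k,\Delta)$ be the infimum of the ratios of randomized polynomial time algorithms for $(k,\Delta)$-COVER. The numbers $k$ and $\Delta$ do not grow with the input. Throughout the paper,
\[
L=\ln\Delta,\qquad \beta(k,\Delta)=(k-1)\big(1-\Delta^{-1/(k-1)}\big).
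\]
Asymptotic notation refers to $\Delta\to\infty$ and is uniform over the stated range of $k$.

Each parameter is well understood on its own. The greedy algorithm has ratio $1+\ln\Delta$, and Trevisan~\cite{Tre01}, building on Feige~\cite{Fei98}, proved hardness $\ln\Delta-O(\ln\ln\Delta)$. Linear programming gives ratio $k$. Dinur, Guruswami, Khot and Regev~\cite{DGKR05} proved NP-hardness $k-1-\epsilon$, and Karthik and Minzer~\cite{KM26} recently obtained $k-\epsilon$ for $k\ge4$. For every $k\ge2$, Khot and Regev~\cite{KR08} proved hardness $k-\epsilon$ under Khot's Unique Games Conjecture (UGC)~\cite{Kho02}; see also Bansal and Khot~\cite{BK10}. A proof of the UGC was announced in September 2026~\cite{Ope26}. We keep the conjecture as an explicit hypothesis.

The remaining question is how the two parameters interact: how far below $k$ can one go at a given degree? After work of Krivelevich~\cite{Kri97} and Okun~\cite{Oku05}, Saket and Sviridenko~\cite{SS12} obtained the ratio $\beta(k,\Delta)+1$ by rounding the linear program. They also proved hardness $\Omega(L/\ln^2L)$ for $k=\Theta(L)$. For small $k$, semidefinite programming does much better. Halperin~\cite{Hal02} obtained the ratio $2-(2-o(1))\ln L/L$ for graphs, and Austrin, Khot and Safra~\cite{AKS11} proved a matching lower bound under the UGC. For $k$-uniform hypergraphs with $k$ fixed, the ratio stated in~\cite{Hal02} is
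\begin{equation}\label{eq:halperin}
k-(1-o(1))\,\frac{k(k-1)\ln L}{L}.
\end{equation}

\subsection{Our contributions}

Let $\phi$ and $\Phi$ be the standard normal density and distribution function, and define
\[
\psi(L)=\min_{t\ge0}\Big\{\frac{t^2}{2L}+\Phi(-t)\Big\}.
\]
Our first theorem gives the optimal ratio for small edges, and in particular for every constant $k$.

\begin{theorem}\label{thm:small}
Assume the UGC and $\mathrm{NP}\not\subseteq\mathrm{BPP}$. For $2\le k\le L/\ln L$,
\[
\alpha(k,\Delta)=k-k\,\psi(L)+O\Big(\frac{k^2\,\ln L\,\ln(L/k)}{L^2}\Big).
\]
In particular, $\alpha(k,\Delta)=k-(1+o(1))\,k\ln L/L$ in this whole range. For $2\le k\le L/\ln^2L$,
\[
\alpha(k,\Delta)=k-\frac kL\Big(\ln L-\tfrac12\ln(4\pi\ln L)+1+o(1)\Big).
\]
\end{theorem}

For graphs, this narrows the gap between \cite{Hal02} and \cite{AKS11} from $o(\ln L/L)$ to $O(\ln^2L/L^2)$.

\begin{remark}\label{rem:halperin}
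For $k\ge3$, the ratio \eqref{eq:halperin} lies below the lower bound of Theorem~\ref{thm:small}. Under our hypotheses, its coefficient $k(k-1)$ must therefore be replaced by $k$. Proposition~\ref{prop:gap} checks this independently. With no complexity assumption, it shows that no semidefinite relaxation whose constraints each involve a single edge can give a coefficient above $k$. We have not traced the discrepancy to a specific step of \cite{Hal02}, and our proofs use no result of that paper.
\end{remark}

At $k=L/\ln L$ the improvement over $k$ reaches $1$, and the answer changes form.

\begin{theorem}\label{thm:large}
Assume the UGC and $\mathrm{NP}\not\subseteq\mathrm{BPP}$. For $L/\ln L\le k\le L/(2\ln\ln L)$,
\[
\alpha(k,\Delta)=(k-1)\big(1-\Delta^{-1/(k-1)}\big)+o(1).
\]
\end{theorem}

So in this range the ratio of \cite{SS12} can be lowered by $1-o(1)$, and by no more than $1+o(1)$. In both theorems the upper bounds are unconditional. The lower bounds hold even for unweighted $k$-uniform hypergraphs.

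\medskip\noindent\textbf{Overview of the proofs of hardness:}
De and Mossel~\cite{DM13} obtained explicit hardness factors for MAX-3-EQUAL and MAX-$k$-AND in two steps. They chose a distribution on $k$ bits that has the best completeness allowed by its pairwise correlations. They then read off the soundness from a stability result for $k$ Gaussians with the same correlations. That result was either the theorem of Isaksson and Mossel~\cite{IM12} or, as in \cite{AM09}, the independence of uncorrelated Gaussians.

We apply this idea to covering. The distribution must avoid the all-zero string, and its marginals should be small. For good soundness, the number of ones should have large variance. We therefore use a mixture of a random unit vector and the all-ones string. If the expected number of ones is $1+\epsilon$, its variance is about $(k-1)\epsilon$. Spreading the extra ones by independent noise would give variance only about $\epsilon$. This factor $k-1$ is also the factor by which our coefficient differs from \eqref{eq:halperin}.

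The mixtures form a one-parameter family. At one end the bits are pairwise independent, and this gives Theorem~\ref{thm:large}. Elsewhere they are negatively correlated. For that case we prove a reverse form of the Isaksson--Mossel theorem, by adapting arguments of Neeman~\cite{Nee14} and of De, Mossel and Neeman~\cite{DMN16}. Finally we bound the degree by sampling edges, as in \cite{Tre01,AKS11}.

\medskip\noindent\textbf{Overview of the algorithms:}
Our relaxation imposes on each edge the variance bound that the test distribution meets with equality. The first rounding uses Gaussian thresholds, as in \cite{KMS98,Hal02}, with a separate threshold for each vertex. A convexity argument shows that the symmetric configuration of the test is its worst case. The second rounding multiplies the probabilities of independent rounding by exponentials of Gaussian projections. This reduces the probability of missing an edge to a Gaussian moment that can be computed exactly.

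\subsection{Organization}
Section~\ref{sec:prelim} contains the analytic preliminaries and the test distribution. Section~\ref{sec:test} analyzes the dictatorship test. Section~\ref{sec:ug} proves the lower bounds and the integrality gap, and Section~\ref{sec:alg} proves the upper bounds. Section~\ref{sec:difficult} explains what is missing for larger $k$. Two calculus facts are proved in the appendix.

\section{Preliminaries}\label{sec:prelim}

\subsection{Fourier analysis and noise operators}
See \cite{OD14} for background. Fix $p\in(0,1)$, and give $\{0,1\}^n$ the product measure in which each bit is $1$ with probability $p$. Let $\chi(b)=(b-p)/\sqrt{p(1-p)}$ and $\chi_S(x)=\prod_{i\in S}\chi(x_i)$. The functions $\chi_S$ form an orthonormal basis, and we write $f=\sum_S\hat f(S)\chi_S$. The influences and the noise operator are
\[
\Inf_i(f)=\sum_{S\ni i}\hat f(S)^2,\qquad T_\theta f=\sum_S\theta^{|S|}\hat f(S)\chi_S .
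\]
Equivalently, $T_\theta f(x)$ is the mean of $f$ after each bit of $x$ is independently resampled with probability $1-\theta$. Each $\Inf_i$ is a convex function of $f$. Since $j(1-\eta)^{2j}\le1/\eta$, every $f$ with values in $[0,1]$ satisfies
\begin{equation}\label{eq:totalinf}
\sum_i\Inf_i(T_{1-\eta}f)\le1/\eta .
\end{equation}
We need hypercontractivity only in the following qualitative form.

\begin{fact}[{\cite{Wol07}; see \cite[Chapter 10]{OD14}}]\label{fac:hyper}
For all $p,\theta\in(0,1)$ there is $q\in(2,3]$ such that $\|T_\theta f\|_q\le\|f\|_2$ for all $n$ and all $f:\{0,1\}^n\to\R$.
\end{fact}

\subsection{The test distribution}
From now on $k\ge2$ and $0<\lambda\le1$, with $\lambda<1$ if $k=2$. Put
\[
p=\frac1{k-\lambda},\qquad \rho=-\frac{1-\lambda}{k-1}\le0 .
\]
Let $\Sigma$ be the $k\times k$ matrix with diagonal entries $1$ and all other entries $\rho$. Its eigenvalues are $\lambda$ and $1-\rho\ge1$. Let $D_\lambda$ be the distribution on $\{0,1\}^k$ that gives the all-ones string with probability $\lambda p/(k-1)$, and otherwise gives a uniformly random string with exactly one $1$.

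\begin{fact}\label{fac:dist}
The distribution $D_\lambda$ never gives the all-zero string. Each bit has mean $p$, and the correlation matrix of the bits is $\Sigma$. In particular, $D_1$ is pairwise independent.
\end{fact}
\begin{proof}
The expected number of ones is $1+\lambda p=kp$. Two distinct bits are both $1$ with probability $\lambda p/(k-1)$. So their correlation is
\[
\frac{\lambda/(k-1)-p}{1-p}=\frac{\lambda(k-\lambda)-(k-1)}{(k-1)(k-1-\lambda)}=-\frac{1-\lambda}{k-1}.\qedhere
\]
\end{proof}

\subsection{Gaussian stability results}
Let $Z\sim\mathcal N(0,\Sigma)$. For $u\in[0,1]^k$ and $\mu\in[0,1]$, define
\[
J(u)=\Pr\big[Z_a\le\Phi^{-1}(u_a)\text{ for all }a\in[k]\big],\qquad \Gamma_\lambda(\mu)=J(\mu,\dots,\mu).
\]
Note that $\Gamma_1(\mu)=\mu^k$. Since $\Sigma$ is nonsingular, $J$ is smooth on $(0,1)^k$. Subscripts on $J$ denote partial derivatives. Part (b) of the next lemma is the Hessian computation of \cite{MN15,Nee14}, with the sign of the correlations reversed.

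\begin{lemma}\label{lem:J}
\begin{itemize}
\item[(a)] $J(u)\le\prod_au_a$.
\item[(b)] $\sum_{a,b}\Sigma_{ab}J_{ab}(u)\,d_ad_b\ge0$ for all $u\in(0,1)^k$ and $d\in\R^k$.
\item[(c)] $\Gamma_\lambda$ is nondecreasing, convex and $k$-Lipschitz on $[0,1]$.
\end{itemize}
\end{lemma}
\begin{proof}
Slepian's inequality \cite{Sle62} says that the joint distribution function of standard Gaussians is nondecreasing in their correlations. As $\rho\le0$, this gives (a).

Let $s_a=\Phi^{-1}(u_a)$ and $\phi_a=\phi(s_a)$. The vector $(Z_b-\rho Z_a)_{b\ne a}$ is independent of $Z_a$. If $K$ is its distribution function, then
\[
J_a(u)=K\big((s_b-\rho s_a)_{b\ne a}\big).
\]
Differentiating again gives $J_{ab}=\partial_bK/\phi_b\ge0$ for $b\ne a$, and $J_{aa}=-\rho\sum_{b\ne a}J_{ab}\,\phi_b/\phi_a$. Hence
\[
\sum_{a,b}\Sigma_{ab}J_{ab}\,d_ad_b=-\rho\sum_{a<b}J_{ab}\,\phi_a\phi_b\Big(\frac{d_a}{\phi_a}-\frac{d_b}{\phi_b}\Big)^2\ge0,
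\]
which is (b). Finally, with $s=\Phi^{-1}(\mu)$ we have $\Gamma_\lambda'(\mu)=kK((1-\rho)s,\dots,(1-\rho)s)$. This lies in $[0,k]$ and is nondecreasing in $\mu$, which gives (c).
\end{proof}

\begin{lemma}\label{lem:orthant}
For $t\ge1$,
\[
\Gamma_\lambda(\Phi(-t))\ge\Big(\frac{\lambda}{12t}\Big)^k\exp\Big(-\frac{kt^2}{2\lambda}\Big).
\]
\end{lemma}
\begin{proof}
We have $\det\Sigma\le1$ by Hadamard's inequality, and $z^{\mathsf T}\Sigma^{-1}z\le\|z\|^2/\lambda$. Also $(t+\lambda/t)^2/(2\lambda)\le t^2/(2\lambda)+3/2$. So on the cube $[-t-\lambda/t,-t]^k$, the density of $Z$ is at least $(\sqrt{2\pi}\,e^{3/2})^{-k}\exp(-kt^2/(2\lambda))$. The cube has volume $(\lambda/t)^k$, and $\sqrt{2\pi}\,e^{3/2}<12$.
\end{proof}

\subsection{Useful facts}
We use the standard tail bounds
\begin{equation}\label{eq:tails}
\Phi(-t)\le\tfrac12e^{-t^2/2},\qquad \Phi(-t)\le\phi(t)/t\qquad(t>0).
\end{equation}
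The second is asymptotically tight as $t\to\infty$. Let $H(\mu)=-\mu\ln\mu-(1-\mu)\ln(1-\mu)$. Then $H(\mu)\le\mu\ln(e/\mu)$, and this bound is increasing on $(0,1]$. The next two facts are proved in the appendix.

\begin{fact}\label{fac:psi}
The minimizer $t$ in the definition of $\psi(L)$ satisfies $\Phi(-t)\le1/L$ and $t^2=(2+o(1))\ln L$. Moreover,
\[
L\,\psi(L)=\ln L-\tfrac12\ln(4\pi\ln L)+1+o(1).
\]
\end{fact}

\begin{fact}\label{fac:convex}
Let $h_r(y)=\sqrt{y(r-y)}\;\Phi^{-1}(y)$, with $h_r(0)=0$. If $r\ge1.9$, then $h_r$ is convex on $[1/2,1)$. If $r\ge3$, then $h_r$ is convex on $[0,1)$.
\end{fact}

\section{Dictatorship test for hypergraph vertex cover}\label{sec:test}

Fix $\eta\in(0,1)$ and put $\theta=1-\eta$. The test draws a $k\times n$ matrix whose columns are independent samples from $D_\lambda$. Call its rows $x^1,\dots,x^k$. It then resamples each entry independently with probability $1-\theta^2$, and outputs the resulting rows $y^1,\dots,y^k$. Each row is distributed according to the $p$-biased measure.

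\begin{theorem}\label{thm:test}
For every $\epsilon\in(0,1)$ there is $\tau=\tau(k,\lambda,\eta,\epsilon)>0$ such that the following hold for all $n$.
\begin{itemize}
\item For every $i\in[n]$, $\Pr[y^1_i=\dots=y^k_i=0]\le2\eta$.
\item If $f:\{0,1\}^n\to[0,1]$ satisfies $\max_i\Inf_i(T_\theta f)\le\tau$, then
\[
\E\Big[\prod_{a=1}^kf(y^a)\Big]\ge\Gamma_\lambda(\E f)-\epsilon .
\]
\end{itemize}
\end{theorem}

Thus a dictator meets almost every tuple, while a low influence set of measure $\mu$ contains nearly a $\Gamma_\lambda(\mu)$ fraction of the tuples, or more. For $k=2$ this is the usual consequence of Borell's theorem \cite{Bor85}. The proof is a martingale version of the induction in \cite{DMN16}.

\begin{proof}
\emph{Completeness:} Some $x^a_i$ equals $1$. This entry is resampled with probability $1-\theta^2\le2\eta$.

\emph{Soundness:} Let $\xi=\epsilon/(4k)$ and $g=\xi+(1-2\xi)T_{\theta^2}f$. Then $g$ takes values in $[\xi,1-\xi]$, and $|g-T_{\theta^2}f|\le\xi$. By Lemma~\ref{lem:J}(a),
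\begin{equation}\label{eq:toJ}
\E\prod_af(y^a)=\E\prod_aT_{\theta^2}f(x^a)\ge\E J\big(g(x^1),\dots,g(x^k)\big)-\epsilon/4 .
\end{equation}

Let $g_i(x)=\E[g\mid x_1,\dots,x_i]$. Let $P_i$ be the orthogonal projection onto the span of the $\chi_S$ with $\max S=i$. Then $g_i-g_{i-1}=P_ig=\chi(x_i)\,d_i(x)$, where $d_i$ depends only on $x_1,\dots,x_{i-1}$. Consider the random points
\[
U_i=\big(g_i(x^1),\dots,g_i(x^k)\big)\in[\xi,1-\xi]^k .
\]
Condition on the first $i-1$ columns. This fixes $U_{i-1}$. By Fact~\ref{fac:dist}, the increment $U_i-U_{i-1}$ has mean zero, and its covariance matrix has entries $\Sigma_{ab}\,d_i(x^a)d_i(x^b)$.

Expand $J$ around $U_{i-1}$. The linear term has conditional mean zero. The quadratic term has nonnegative conditional mean by Lemma~\ref{lem:J}(b). The third derivatives of $J$ are bounded on $[\xi,1-\xi]^k$. So for some $C=C(k,\lambda,\epsilon)$,
\[
\E J(U_i)\ge\E J(U_{i-1})-C\,\E|P_ig|^3 .
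\]
Take $q$ from Fact~\ref{fac:hyper}. Since $|P_ig|\le1$ and $P_i$ commutes with $T_\theta$,
\[
\E|P_ig|^3\le\|T_\theta P_iT_\theta f\|_q^q\le\|P_iT_\theta f\|_2^q\le\tau^{q/2-1}\|P_iT_\theta f\|_2^2 .
\]
The last step uses $\|P_iT_\theta f\|_2^2\le\Inf_i(T_\theta f)$. By orthogonality, $\sum_i\|P_iT_\theta f\|_2^2\le1$. Summing over $i$ and using Lemma~\ref{lem:J}(c),
\[
\E J(U_n)\ge\Gamma_\lambda(\E g)-C\tau^{q/2-1}\ge\Gamma_\lambda(\E f)-\epsilon/4-C\tau^{q/2-1}.
\]
Choose $\tau$ with $C\tau^{q/2-1}\le\epsilon/2$ and combine this with \eqref{eq:toJ}.
\end{proof}

\section{Unique Games hardness from the dictatorship test}\label{sec:ug}

Both of our lower bounds come from the following theorem.

\begin{theorem}\label{thm:hard}
Assume the UGC and $\mathrm{NP}\not\subseteq\mathrm{BPP}$. If $\mu\in(0,1)$ and $\Delta\,\Gamma_\lambda(\mu)>2kH(\mu)$, then
\[
\alpha(k,\Delta)\ge(k-\lambda)\big(1-\mu-10e^{-\Delta/6}\big).
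\]
This holds even for unweighted $k$-uniform hypergraphs.
\end{theorem}

A unique game consists of a biregular bipartite graph with sides $U$ and $W$, and a permutation $\pi_{uw}$ of $[R]$ for each edge $uw$. A labeling $\ell:U\cup W\to[R]$ satisfies $uw$ if $\ell(u)=\pi_{uw}(\ell(w))$. The value of the game is the largest fraction of edges that one labeling satisfies. We use the UGC in the following standard form \cite{Kho02,KR08}.

\begin{conjecture}[UGC]
For every $\delta>0$ there is an $R$ for which it is NP-hard to tell games of value at least $1-\delta$ from games of value at most $\delta$.
\end{conjecture}

\subsection{Composing the test with a unique game}

This step follows \cite{KKMO07}. We call a distribution $\cT$ on $V^k$ \emph{balanced} if each of its $k$ marginals is uniform on $V$.

\begin{lemma}\label{lem:compose}
Let $\lambda$ be rational and let $\epsilon\in(0,1)$. There is $\delta>0$ with the following property. For every fixed $R$, a unique game can be turned in polynomial time into a set $V$ and a sampler for a balanced distribution $\cT$ on $V^k$, such that:
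\begin{itemize}
\item[(a)] $|V|$ exceeds any prescribed constant, and a random tuple has a repeated entry with probability at most $\epsilon$.
\item[(b)] If the game has value at least $1-\delta$, then some set of $p|V|$ vertices meets a random tuple with probability at least $1-\epsilon$.
\item[(c)] If the game has value at most $\delta$, then $\cT(A^k)\ge\Gamma_\lambda(|A|/|V|)-2\epsilon$ for every $A\subseteq V$.
\end{itemize}
\end{lemma}
\begin{proof}
Take a positive rational $\eta\le\epsilon/4$, take $\tau$ from Theorem~\ref{thm:test}, and let $\delta=\min\{\epsilon/(2k),\,\epsilon\eta\tau^2/4\}$. Let $n_0$ be a large integer such that $pn_0$ is an integer, and put $V=W\times[n_0]^R$. Say that $(w,z)\in V$ \emph{lies over} $(w,y)\in W\times\{0,1\}^R$ if $y_j=1$ exactly when $z_j\le pn_0$. Write $(y\circ\pi)_j=y_{\pi(j)}$. A tuple of $\cT$ is drawn as follows.
\begin{itemize}
\item Choose a uniform $u\in U$ and $k$ independent uniform neighbors $w_1,\dots,w_k$ of $u$.
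\item Draw $y^1,\dots,y^k\in\{0,1\}^R$ from the dictatorship test.
\item For each $a$ independently, output a uniform vertex lying over $(w_a,y^a\circ\pi_{uw_a})$.
\end{itemize}
Each $w_a$ is uniform and each $y^a$ is $p$-biased, so $\cT$ is balanced. The number of vertices over each point tends to infinity with $n_0$, which gives (a).

\emph{Completeness:} Let $\ell$ satisfy at least a $1-\delta$ fraction of the edges, and take the set $\{(w,z):z_{\ell(w)}\le pn_0\}$. With probability at least $1-k\delta$, all the edges $uw_a$ are satisfied. In that case the tuple misses the set only if $y^a_{\ell(u)}=0$ for all $a$. So the tuple misses the set with probability at most $k\delta+2\eta\le\epsilon$.

\emph{Soundness:} Let $f_w(y)$ be the fraction of the vertices over $(w,y)$ that belong to $A$. Let $F_u(y)$ be the mean of $f_w(y\circ\pi_{uw})$ over the neighbors $w$ of $u$. Then
\[
\cT(A^k)=\E_u\E\prod_aF_u(y^a),\qquad \E_u\E F_u=|A|/|V| .
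\]
Call $u$ \emph{influential} if $\Inf_i(T_\theta F_u)>\tau$ for some $i$, and in that case label $u$ with such an $i$. Label each $w$ with a random element of $\{j:\Inf_j(T_\theta f_w)\ge\tau/2\}$ when this set is nonempty. By \eqref{eq:totalinf}, the set has at most $2/(\eta\tau)$ elements. All other labels are arbitrary.

Let $u$ be influential with label $i$. By convexity, $\Inf_{\pi_{uw}^{-1}(i)}(T_\theta f_w)$ has mean greater than $\tau$ over the neighbors $w$. It never exceeds $1$, so it is at least $\tau/2$ for at least a $\tau/2$ fraction of them. Thus a random edge at $u$ is satisfied with probability at least $\eta\tau^2/4$. It follows that at most a $4\delta/(\eta\tau^2)\le\epsilon$ fraction of $U$ is influential. Theorem~\ref{thm:test} and the convexity of $\Gamma_\lambda$ now give
\[
\cT(A^k)\ge\E_u\Gamma_\lambda(\E F_u)-2\epsilon\ge\Gamma_\lambda(|A|/|V|)-2\epsilon .\qedhere
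\]
\end{proof}

\subsection{Reducing the degree}

Let $\cT$ be a balanced distribution on $V^k$, and let $N=|V|$. Let $\cG\subseteq V^k$ be a set of tuples, each with distinct entries. Draw $M=\lfloor\Delta N/(2k)\rfloor$ independent tuples from $\cT$. Call a vertex \emph{heavy} if it occurs in more than $\Delta$ of them. The edges of the \emph{sampled hypergraph} are the drawn tuples that belong to $\cG$ and contain no heavy vertex. This hypergraph is $k$-uniform and has maximum degree at most $\Delta$.

\begin{lemma}\label{lem:sample}
Suppose that $\Delta\gamma>2kH(\mu)$, and that $\cT(A^k\cap\cG)\ge\gamma$ whenever $|A|\ge\mu N$. Let $N$ be large enough in terms of $k,\Delta,\mu,\gamma$. Then with probability at least $0.8$, every cover of the sampled hypergraph has at least $(1-\mu-10e^{-\Delta/6})N$ vertices.
\end{lemma}
\begin{proof}
The number of drawn tuples containing a given vertex is binomial with mean at most $\Delta/2$. By the Chernoff bound, the vertex is heavy with probability at most $e^{-\Delta/6}$. So with probability at least $0.9$, there are at most $10e^{-\Delta/6}N$ heavy vertices.

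The probability that some set of $\lceil\mu N\rceil$ vertices contains no drawn tuple from $\cG$ is at most
\[
\binom N{\lceil\mu N\rceil}e^{-\gamma M}=\exp\Big(N\Big(H(\mu)-\frac{\gamma\Delta}{2k}+o_N(1)\Big)\Big)\le0.1 .
\]
The vertices that are neither heavy nor in a given cover contain no such tuple. So outside this event there are fewer than $\mu N$ of them.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hard}]
The hypothesis is a strict inequality and $\Gamma_\lambda(\mu)$ is continuous in $\lambda$, so we may assume that $\lambda$ is rational. Take $\epsilon$ so small that $\gamma=\Gamma_\lambda(\mu)-3\epsilon$ satisfies $\Delta\gamma>2kH(\mu)$. Apply Lemma~\ref{lem:compose}, let $\cG$ be the set of all tuples with distinct entries, and output the sampled hypergraph.

If the game has value at most $\delta$, then Lemma~\ref{lem:sample} applies. Suppose instead that it has value at least $1-\delta$. With probability at least $0.9$, at most $10\epsilon M$ drawn tuples miss the set from Lemma~\ref{lem:compose}(b). Adding one vertex from each of them gives a cover of size at most $(p+5\epsilon\Delta)N$.

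We choose $\epsilon$ after $\Delta$, so the gap between the two cases can be made arbitrarily close to $(1-\mu-10e^{-\Delta/6})/p$. An algorithm with a smaller ratio, repeated a constant number of times, would separate the two cases with bounded error. This would put NP inside BPP.
\end{proof}

\subsection{Choosing the parameters}

\begin{proof}[Proof of the lower bound in Theorem~\ref{thm:small}]
Let $\Delta$ be large, and let $t$ be the minimizer in $\psi(L)$. Put
\[
G=k\ln(L/k)+2,\qquad \lambda_0=\frac{kt^2}{2(L-G)} .
\]
Since $k\le L/\ln L$, we have $G=o(L)$. By Fact~\ref{fac:psi},
\begin{equation}\label{eq:lambda0}
\frac{kt^2}{2L}\le\lambda_0\le\frac{kt^2}{2L}+O\Big(\frac{k^2\ln L\,\ln(L/k)}{L^2}\Big).
\end{equation}
In particular $\lambda_0=O(k\ln L/L)$, so $\lambda_0<1$ if $k=2$.

Suppose first that $\lambda_0\le1$. Take $\lambda=\lambda_0$ and $\mu=\Phi(-t)\le1/L$. Once $t\ge24$ we have $\lambda/(12t)\ge k/L$, and Lemma~\ref{lem:orthant} gives
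\[
\Delta\,\Gamma_\lambda(\mu)\ge e^L(k/L)^ke^{-(L-G)}=e^2 .
\]
On the other hand, $2kH(\mu)\le2(k/L)\ln(eL)\le3$. By Theorem~\ref{thm:hard},
\[
\alpha(k,\Delta)\ge k-\lambda_0-k\Phi(-t)-10ke^{-\Delta/6}.
\]
Together with \eqref{eq:lambda0}, this is the required bound.

Now suppose that $\lambda_0>1$, so that $k\ge3$. Take $\lambda=1$ and $\mu=2/L$. Since $L^k\le\Delta$, we have $\Delta\mu^k\ge2^k\ge8$, while $2kH(\mu)\le4(k/L)\ln(eL/2)\le5$. Hence
\[
\alpha(k,\Delta)\ge k-1-\frac{2k}L-10ke^{-\Delta/6}\ge k-\lambda_0-\frac{2k\lambda_0}L-10ke^{-\Delta/6}.
\]
Here $k\lambda_0/L=O(k^2\ln L/L^2)$, and \eqref{eq:lambda0} again gives the required bound.
\end{proof}

\begin{proof}[Proof of the lower bound in Theorem~\ref{thm:large}]
Let $\Delta$ be large and $3\le k\le L$. Take $\lambda=1$, and define $\mu$ by $\Delta\mu^{k-1}=6L$. Then
\[
2kH(\mu)\le2k\mu\Big(1+\frac L{k-1}\Big)\le5L\mu<\Delta\mu^k ,
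\]
so Theorem~\ref{thm:hard} applies. Also
\[
\mu-\Delta^{-1/(k-1)}=\mu\big(1-(6L)^{-1/(k-1)}\big)\le\frac{\mu\ln(6L)}{k-1}.
\]
Therefore
\begin{equation}\label{eq:largelower}
\alpha(k,\Delta)\ge\beta(k,\Delta)-\mu\ln(6L)-10ke^{-\Delta/6}.
\end{equation}
If $k\le L/(2\ln\ln L)$, then $\mu\le(\ln L)^{-2+o(1)}$, and both error terms tend to zero.
\end{proof}

\subsection{An unconditional integrality gap}

This subsection supports Remark~\ref{rem:halperin}. It uses neither the UGC nor Theorem~\ref{thm:test}, and the main theorems do not depend on it.

Call a unit vector $v_0$ and vectors $(v_i)_{i\in V}$ \emph{locally consistent} if every edge $e$ carries a random nonzero string $X\in\{0,1\}^e$ with $\E X_i=\ip{v_0,v_i}$ and $\E X_iX_j=\ip{v_i,v_j}$ for all $i,j\in e$. Such vectors satisfy every linear constraint on inner products that involves a single edge and holds for all ways of covering that edge.

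\begin{proposition}\label{prop:gap}
Fix $k\ge3$. For large $\Delta$ there is a $k$-uniform hypergraph of maximum degree at most $\Delta$, with nonzero locally consistent vectors, in which every cover has size at least
\[
\Big(k-\frac{k\ln L}L-O\Big(\frac kL\Big)\Big)\sum_{i\in V}\|v_i\|^2 .
\]
\end{proposition}
\begin{proof}
Let $\lambda'=k\ln L/L$ and $\lambda=\lambda'+1/L$. Let $D'$ be a mixture of $D_\lambda$ with a small positive amount of the uniform distribution on nonzero strings. Write $p'$ for the mean of each bit, $\rho'$ for the common correlation, and $\Sigma'$ for the correlation matrix. If the amount is small enough, then $1/p'\ge k-\lambda'-2/L$ and $\Sigma'\succeq\lambda'I$.

For a unit vector $z\in\R^d$, with $v_0$ orthogonal to $\R^d$, put $v_z=p'v_0+\sqrt{p'(1-p')}\,z$. A multilinear polynomial that vanishes on all nonzero strings is a multiple of $\prod_a(1-X_a)$, which has degree $k\ge3$. So the first and second moments of distributions on nonzero strings form a full-dimensional polytope in $\R^{k+\binom k2}$. The moments of $D'$ lie in its interior. Hence there is $\epsilon\in(0,1-\rho')$ such that local consistency holds on any $k$ unit vectors whose pairwise inner products are within $\epsilon$ of $\rho'$. Let $\cG$ consist of such tuples.

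Let $Z_1,\dots,Z_k\in\R^d$ be Gaussian vectors whose $d$ coordinates are independent, each with law $\mathcal N(0,\Sigma')$. We may write $Z_a=\sqrt{1-\lambda'}\,Y_a+\sqrt{\lambda'}\,\xi_a$. Here each $Y_a$ and each $\xi_a$ is standard Gaussian, and the $\xi_a$ are independent of each other and of $(Y_1,\dots,Y_k)$.

For a set $A$ of Gaussian measure at least $1/L$, put $F(y)=\Pr[\sqrt{1-\lambda'}\,y+\sqrt{\lambda'}\,\xi_1\in A]$. Borell's reverse hypercontractive inequality \cite{Bor82}, with exponents $0$ and $\lambda'$, states that $\exp(\E\ln F(Y_1))\ge\Pr[Z_1\in A]^{1/\lambda'}$. By Jensen's inequality,
\[
\Pr[Z_1,\dots,Z_k\in A]=\E\prod_aF(Y_a)\ge L^{-k/\lambda'}=1/\Delta .
\]
This bound is also a special case of \cite{CDP15}.

Take $d$ so large that the normalized $Z_a$ have all pairwise inner products within $\epsilon/2$ of $\rho'$, except with probability $1/(2\Delta)$. As in \cite{FS02}, split the sphere into a large number $N$ of cells of equal measure and diameter at most $\epsilon/4$. Let $V$ contain one point from each cell. The cells of the normalized $Z_a$ define a balanced distribution $\cT$ on $V^k$. It satisfies the hypothesis of Lemma~\ref{lem:sample} with $\mu=1/L$ and $\gamma=1/(2\Delta)$. So in some sampled hypergraph every cover has size at least $(1-2/L)N$, whereas $\sum_z\|v_z\|^2=p'N$.
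\end{proof}

\section{Approximation algorithms for hypergraph vertex cover}\label{sec:alg}

In this section we prove the following two theorems. Both are unconditional.

\begin{theorem}\label{thm:algone}
Let $k\ge2$, and let $\Lambda>0$ satisfy $\psi(\Lambda)\le1/20$. Then
\[
\alpha(k,\Delta)\le\frac k{1+\psi(\Lambda)}+\Delta e^{-\Lambda}.
\]
\end{theorem}

\begin{theorem}\label{thm:algtwo}
There are absolute constants $k_0$ and $m_0>0$ with the following property. If $k\ge k_0$ and $m=\Delta^{-1/(k-1)}$ satisfies $1/(k\sqrt{\ln k})\le m\le m_0$, then
\[
\alpha(k,\Delta)\le\beta(k,\Delta)+2m+2/k .
\]
\end{theorem}

Both algorithms round the relaxation in Figure~\ref{fig:sdp}, where $c_i$ is the weight of vertex $i$. To see that it is a relaxation, take a cover and set $v_i=v_0$ on the cover and $v_i=0$ elsewhere. If an edge has $j$ vertices in the cover, its constraint reads $(j-1)(k-j)\ge0$, which is true. As usual we ignore the arbitrarily small error made in solving the program, since it does not affect the infimum $\alpha(k,\Delta)$.

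\begin{figure}[ht]
\centering
\fbox{\begin{minipage}{0.9\linewidth}
Minimize $\sum_ic_ix_i$ subject to:
\begin{enumerate}
\item $\|v_0\|=1$, and $x_i=\ip{v_0,v_i}=\|v_i\|^2$ for every vertex $i$.
\item $\ip{v_e-v_0,\;kv_0-v_e}\ge0$ for every edge $e$, where $v_e=\sum_{i\in e}v_i$.
\end{enumerate}
\end{minipage}}
\caption{SDP relaxation for $(k,\Delta)$-COVER}\label{fig:sdp}
\end{figure}

Put $v_i^\perp=v_i-x_iv_0$ and $\sigma_i^2=\|v_i^\perp\|^2=x_i(1-x_i)$. For an edge $e$, write
\[
S=\sum_{i\in e}x_i,\qquad \nu=\Big\|\sum_{i\in e}v_i^\perp\Big\|^2 .
\]
The constraint of $e$ says that
\begin{equation}\label{eq:var}
\nu\le(S-1)(k-S).
\end{equation}
In particular $S\ge1$. In the analysis we pad each edge to exactly $k$ vertices by adding dummy vertices with $v_i=0$. They change neither $S$ nor $\nu$, and neither rounding ever selects them.

Each algorithm first selects a random set of vertices. It then adds the cheapest original vertex of every edge that was missed. The cost of this repair is bounded as in \cite{SS12}.

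\begin{lemma}\label{lem:repair}
Suppose that each vertex $i$ is selected with probability at most $r'x_i$, and that each edge is missed with probability at most $P$. Then the algorithm has ratio at most $r'+\Delta P$.
\end{lemma}
\begin{proof}
Since $S\ge1$, the cheapest original vertex of $e$ has weight at most $\sum_{i\in e}c_ix_i$. The expected cost of repair is therefore at most $P\sum_e\sum_{i\in e}c_ix_i\le\Delta P\sum_ic_ix_i$.
\end{proof}

\subsection{Rounding with Gaussian thresholds}

Let $r=k/(1+\psi(\Lambda))$ and $y_i=\min\{1,rx_i\}$. Draw a standard Gaussian vector $g$. Select every vertex with $y_i=1$. Select a vertex with $y_i<1$ exactly when
\[
\ip{g,v_i^\perp}<h_r(y_i)/r ,
\]
where $h_r$ is the function in Fact~\ref{fac:convex}.

\begin{proof}[Proof of Theorem~\ref{thm:algone}]
If $0<y_i<1$, then $h_r(y_i)/r=\sigma_i\Phi^{-1}(y_i)$. If $y_i=0$, then $i$ is never selected. So each vertex is selected with probability $y_i\le rx_i$. By Lemma~\ref{lem:repair}, it is enough to show that each edge $e$ is missed with probability at most $e^{-\Lambda}$.

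We may assume that $y_i=rx_i<1$ for all $i\in e$. Put
\[
\bar x=S/k,\qquad \bar y=r\bar x,\qquad \bar\sigma^2=\bar x(1-\bar x),\qquad t=\Phi^{-1}(\bar y).
\]
Since $\bar y\ge r/k>1/2$, we have $t>0$.

If $k\ge4$, then $r\ge3$. If $k\le3$, then $r\ge1.9$ and $\sum_{i\in e}(1-y_i)=k-rS\le k-r\le3/20$, so every $y_i$ with $i\in e$ exceeds $1/2$. In both cases Fact~\ref{fac:convex} allows us to apply Jensen's inequality. Thus if $e$ is missed, then
\[
\sum_{i\in e}\ip{g,v_i^\perp}\ge\frac1r\sum_{i\in e}h_r(y_i)\ge\frac kr\,h_r(\bar y)=k\bar\sigma t .
\]

The left side is a centered Gaussian of variance $\nu$. By \eqref{eq:var}, $\nu\le k\bar\sigma^2(k-1/\bar x)$. Using $1/\bar y\ge2-\bar y=1+\Phi(-t)$ and then the definition of $\psi$, we get
\[
k-\frac1{\bar x}=r\Big(1+\psi(\Lambda)-\frac1{\bar y}\Big)\le r\big(\psi(\Lambda)-\Phi(-t)\big)\le\frac{kt^2}{2\Lambda}.
\]
Hence $\nu\le(k\bar\sigma t)^2/(2\Lambda)$. By \eqref{eq:tails}, the edge is missed with probability at most $e^{-\Lambda}$.
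\end{proof}

\subsection{Rounding with exponential tilts}

The second rounding belongs to the family of Feige and Langberg \cite{FL06}, in which a random projection is followed by independent randomized rounding. Bakshi \cite{Bak26} uses a different interpolation between semidefinite and independent rounding for Boolean MAX-$k$-CSP. Set
\[
r=(k-1)(1-m),\qquad \delta=\frac{k-r}r,\qquad S_0=\frac k{k-1},\qquad \kappa=k-2S_0+\frac1r,\qquad s=\sqrt{\frac{2r}{\kappa m}} .
\]
Thus $r=\beta(k,\Delta)$ and $\delta=1/r+m/(1-m)$. By taking $k_0$ large and $m_0$ small, we may assume that
\begin{equation}\label{eq:params}
\max\{m,1/r\}\le\delta\le1/r+2m\le20^{-6},\qquad r\ge k/2,\qquad s^2\le4/m,\qquad e^{S_0/\kappa}\le2 .
\end{equation}

Let $\mu_i=\max\{0,1-rx_i\}$. Call $i$ \emph{tilted} if $0<\mu_i\le\delta^{1/3}$. Draw a standard Gaussian vector $g$, and put
\[
q_i=\begin{cases}\mu_i\exp\big(s\ip{g,v_i^\perp}-s^2\sigma_i^2/2\big)&\text{if $i$ is tilted,}\\ \mu_i&\text{otherwise.}\end{cases}
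\]
Given $g$, leave out each vertex $i$ independently with probability $\min\{1,q_i\}$, and select all other vertices.

\begin{claim}\label{clm:marginal}
Each vertex $i$ is selected with probability at most $(r+2/k)x_i$.
\end{claim}
\begin{proof}
Since $\E q_i=\mu_i$, the probability is $1-\mu_i+\E(q_i-1)_+$. Here $1-\mu_i\le rx_i$, and the last term vanishes unless $i$ is tilted. For a tilted vertex, $1/(2k)\le x_i<1/r$. So it suffices to show that $\E(q_i-1)_+\le k^{-2}$.

Let $\omega=mr\ge1/(2\sqrt{\ln k})$. Then $s^2\sigma_i^2\le4/\omega$. For every real $j\ge1$,
\[
\E(q_i-1)_+\le\E q_i^j=\mu_i^j\,e^{j(j-1)s^2\sigma_i^2/2}\le\exp\Big(-\frac j3\ln\frac1\delta+\frac{2j^2}\omega\Big).
\]
At $j=\omega\ln(1/\delta)/12$, the right side equals $\exp(-\omega\ln^2(1/\delta)/72)$. We check this choice in two cases.
\begin{itemize}
\item If $\omega\le\sqrt k$, then $\delta\le(1+2\omega)/r\le k^{-1/3}$ for large $k$. Hence $j\ge\sqrt{\ln k}/72$ and $\omega\ln^2(1/\delta)\ge(\ln k)^{3/2}/18$.
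\item If $\omega>\sqrt k$, then $j\ge\sqrt k/12$ and $\omega\ln^2(1/\delta)\ge\sqrt k$.
\end{itemize}
For large enough $k_0$, in both cases $j\ge1$ and the bound is at most $k^{-2}$.
\end{proof}

\begin{claim}\label{clm:miss}
Each edge $e$ is missed with probability at most $2m^k$.
\end{claim}
\begin{proof}
We may assume that $\mu_i>0$ for all $i\in e$, so that $\sigma_i^2\le x_i<1/r$. Let $T$ be the set of tilted vertices of $e$, and let $\ell=k-|T|$. Put $B=\sum_{i\in e}\mu_i=k-rS$. The probability of missing $e$ is at most
\begin{equation}\label{eq:moment}
\E\prod_{i\in e}q_i=\Big(\prod_{i\in e}\mu_i\Big)\exp\Big(\frac{s^2}2\,\Xi\Big),\qquad\text{where }\ \Xi=\Big\|\sum_{i\in T}v_i^\perp\Big\|^2-\sum_{i\in T}\sigma_i^2 .
\end{equation}

We first bound the product. Every $z\ge0$ satisfies $z\le e^{z-1}$, and every $z\ge6$ satisfies $z\le e^{z-1}e^{-z/2}$. Apply these with $z=\mu_i/m$. For $i\in e\setminus T$ we have $z>\delta^{1/3}/m\ge6$. Therefore
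\begin{equation}\label{eq:product}
\prod_{i\in e}\mu_i\le m^k\exp\Big(\frac Bm-k-\frac{\ell\delta^{1/3}}{2m}\Big).
\end{equation}

We next bound $\Xi$. Since $B\le k-r=\delta r$, we have $\ell\le\delta^{2/3}r$. Since $S<k/r=1+\delta$, inequality \eqref{eq:var} gives $\nu\le k\delta\le2\delta r$. By the triangle inequality and \eqref{eq:params},
\begin{align*}
\Xi&\le\Big(\sqrt\nu+\frac\ell{\sqrt r}\Big)^2-\sum_{i\in e}\sigma_i^2+\frac\ell r\\
&\le\nu-\sum_{i\in e}\sigma_i^2+\ell\big(3\sqrt\delta+\delta^{2/3}+\delta\big)\ \le\ \nu-\sum_{i\in e}\sigma_i^2+\frac{\ell\delta^{1/3}}4 .
\end{align*}
Now $\sum_{i\in e}\sigma_i^2\ge S-S/r$. So by \eqref{eq:var},
\[
\nu-\sum_{i\in e}\sigma_i^2\le Q(S),\qquad\text{where }\ Q(S)=-S^2+(k+1/r)S-k .
\]
The function $Q$ is concave, with $Q(S_0)=S_0m/r$ and $Q'(S_0)=\kappa$. Also $S-S_0=(km-B)/r$. We bound $Q$ by its tangent at $S_0$, and use $s^2/2=r/(\kappa m)\le2/m$. This gives
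\begin{equation}\label{eq:exponent}
\frac{s^2}2\,\Xi\le\frac{S_0}\kappa+k-\frac Bm+\frac{\ell\delta^{1/3}}{2m}.
\end{equation}
Substitute \eqref{eq:product} and \eqref{eq:exponent} into \eqref{eq:moment}. All terms in the exponent cancel except $S_0/\kappa$, which leaves $m^ke^{S_0/\kappa}\le2m^k$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:algtwo}]
Combine Claims~\ref{clm:marginal} and~\ref{clm:miss} with Lemma~\ref{lem:repair}, and note that $\Delta m^k=m$.
\end{proof}

\subsection{Matching the hardness results}

\begin{proof}[Proof of the upper bounds in Theorems~\ref{thm:small} and~\ref{thm:large}]
Take $\Lambda=L+2\ln L$. The definition of $\psi$ gives $(L/\Lambda)\psi(L)\le\psi(\Lambda)\le\psi(L)$. By Theorem~\ref{thm:algone} and Fact~\ref{fac:psi}, for every $k\ge2$,
\begin{equation}\label{eq:upper}
\alpha(k,\Delta)\le k-k\psi(\Lambda)+k\psi(\Lambda)^2+L^{-2}=k-k\psi(L)+O\Big(\frac{k\ln^2L}{L^2}\Big).
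\end{equation}
For $2\le k\le L/\ln L$ we have $\ln L=O(k\ln(L/k))$. So \eqref{eq:upper} completes the proof of the first formula in Theorem~\ref{thm:small}. The error term of that formula is $o(k\ln L/L)$ for $k\le L/\ln L$, and it is $o(k/L)$ for $k\le L/\ln^2L$. The other two formulas now follow from Fact~\ref{fac:psi}.

In the range of Theorem~\ref{thm:large}, we have $k\to\infty$ and $m=\Delta^{-1/(k-1)}\le(\ln L)^{-2}$. If $m\ge1/(k\sqrt{\ln k})$, then Theorem~\ref{thm:algtwo} gives $\alpha(k,\Delta)\le\beta(k,\Delta)+o(1)$. Otherwise $\beta(k,\Delta)=k-1-o(1)$, while \eqref{eq:upper} gives
\[
\alpha(k,\Delta)\le k-(1-o(1))\frac{k\ln L}L\le k-1+o(1).\qedhere
\]
\end{proof}

\section{Difficulty in getting optimal results for larger edges}\label{sec:difficult}

We do not determine $\alpha(k,\Delta)$ to within $o(1)$ when $k$ is comparable to $L$. There the lower bound \eqref{eq:largelower} and the ratio $\beta(k,\Delta)+1$ of \cite{SS12} differ by $\Theta(\ln L)$.

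The loss in the lower bound comes from the degree reduction. Lemma~\ref{lem:sample} takes a union bound over all sets of density $\mu$, and so it needs $\Delta\mu^{k-1}$ to be of order $L$. The algorithms balance their two costs when this quantity is of order $1$. The difference changes the ratio by about $\mu\ln L$, which is negligible only when $\mu$ is small.

The second rounding meets an obstacle of its own. When $m$ is not small, the vertices of the critical edges are left out with constant probability. Our estimate for the untilted vertices in Claim~\ref{clm:miss} then no longer applies.

\section{Conclusion}

One family of distributions on $k$ bits accounts for the approximability of bounded degree hypergraph vertex cover, from graphs up to edges of size nearly $\ln\Delta$. Its negatively correlated members give the hard instances when $k$ is below $\ln\Delta/\ln\ln\Delta$, and its pairwise independent member does so above that point.

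Two questions remain besides the one in Section~\ref{sec:difficult}. The first is whether the degree reduction can be derandomized without loss, so that $\mathrm{P}\ne\mathrm{NP}$ would suffice for deterministic algorithms. The second is to find $\alpha(k,\Delta)$ for specific small degrees, where our asymptotic results do not apply.

\appendix
\section{Useful calculus facts}

\begin{proof}[Proof of Fact~\ref{fac:psi}]
The derivative $t/L-\phi(t)$ is increasing for $t\ge0$, so the minimizer is the solution of $\phi(t)=t/L$. It tends to infinity with $L$. By \eqref{eq:tails} and its asymptotic tightness, $\Phi(-t)\le1/L$ and $\Phi(-t)=(1+o(1))/L$. Taking logarithms in $\phi(t)=t/L$ gives $t^2/2=\ln L-\ln(\sqrt{2\pi}\,t)$. Thus $t^2=(2+o(1))\ln L$. Substituting this back gives $t^2/2=\ln L-\frac12\ln(4\pi\ln L)+o(1)$.
\end{proof}

\begin{proof}[Proof of Fact~\ref{fac:convex}]
For $0<y<1$, put $t=\Phi^{-1}(y)$, $a=\sqrt{y(r-y)}$ and $b=a^2/\phi(t)$. The derivatives with respect to $y$ are
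\[
a'=\frac{r-2y}{2a},\qquad a''=-\frac{r^2}{4a^3},\qquad t'=\frac1{\phi(t)},\qquad t''=\frac t{\phi(t)^2}.
\]
Hence
\[
a^3h_r''(y)=-\frac{r^2t}4+(r-2y)b+tb^2 .
\]

Suppose that $y\ge1/2$ and $r\ge1.9$. By concavity, $a^2\ge\min\{(2r-1)/4,\,r-1\}\ge0.36r$. So $b\ge\sqrt{2\pi}\,a^2\ge0.9r\ge1.71$. This implies $b\le0.6b^2$ and $r^2/4\le0.31b^2$. Also $r-2y\ge1-2\Phi(t)\ge-t$. Therefore $a^3h_r''\ge t(b^2-b-r^2/4)\ge0$.

Suppose that $y<1/2$ and $r\ge3$. By \eqref{eq:tails}, the number $z=|t|y/\phi(t)$ lies in $[0,1]$, and $(y/\phi(t))^2\le\pi/2$. We have
\[
r-2y+tb=r-2y-z(r-y)=(1-z)(r-2y)-zy\ge-zy .
\]
Since $y(r-y)\le(2r-1)/4$, it follows that
\[
a^3h_r''\ge\frac{r^2|t|}4-bzy=|t|\Big(\frac{r^2}4-\Big(\frac y{\phi(t)}\Big)^2y(r-y)\Big)\ge\frac{|t|}4\Big(r^2-\frac\pi2(2r-1)\Big)\ge0 .
\]
Finally, $h_r(y)\to0$ as $y\to0$, so convexity extends to the endpoint.
\end{proof}

\end{document}
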